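\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}

\title{Planar Graphs that Need More than Two Stacks and Two Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a planar 3-tree that has no layout with two stacks and two queues. Hence the largest rique number of a planar 3-tree is exactly three. We also construct a series-parallel graph that has no layout with one stack and two queues.
\end{abstract}

\section{Introduction}

An {\em $s$-stack $q$-queue layout} of a graph puts the nodes in a linear order and distributes the edges among $s+q$ pages. On $s$ of the pages (the ``stacks'') no two edges may cross, and on the other $q$ (the ``queues'') no two edges may be nested. The names come from the data structure that can hold the edges of a page while the nodes are scanned from left to right. The case $q=0$ is a book embedding.

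Four stacks suffice for planar graphs \cite{Y89}, and three do not \cite{Y20,B20}. A bounded number of queues also suffices \cite{DJ}, with a recent bound of 33 \cite{P26}. Planar 3-trees can be laid out with three stacks \cite{H} or with five queues \cite{AB}, and 2-trees (the maximal series-parallel graphs) with two stacks or with three queues \cite{RM}.

Heath and Rosenberg \cite{HR} proposed to combine the two kinds of pages, and conjectured that one of each is enough for planar graphs. Pupyrev \cite{P17} refuted this and raised the case of two stacks and one queue. The conjecture fails also for bipartite planar graphs \cite{FK} and for 2-trees \cite{AK}. In the latter paper, Angelini, Bekos, Kindermann and Mchedlidze asked whether all 2-trees have 1-stack 2-queue layouts.

Stacks and queues can also be combined within a page. A {\em rique} is a list that allows insertions at the head and removals at both ends. The {\em rique number} of a graph is the least number of pages needed when each page is processed by a rique. Bekos, Felsner, Kindermann, Kobourov, Kratochv\'il and Rutter \cite{B22} noted that its maximum over planar graphs lies between two and four, and asked for its value for planar graphs and for planar 3-trees.

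We show that there is a planar 3-tree with no 2-stack 2-queue layout. Thus the combination raised by Pupyrev fails even when a further queue is added, and it fails on a class for which three stacks are enough. It follows that the largest rique number of a planar 3-tree is exactly three. For general planar graphs the lower bound rises to three; we do not decide between three and four. The same method answers the question of \cite{AK} in the negative.

The plan of the proof is taken from Yannakakis \cite{Y20}. He attaches many copies of a two-terminal gadget to each edge, rules out the most restricted placements of a gadget first, and uses this to rule out less restricted ones. Gadgets are also built in stages in \cite{P17}, and attached recursively in \cite{AK}. With four pages of two kinds there are too many positions of individual nodes to examine. We therefore use Ramsey's theorem to select copies that are laid out alike, as in the lower bounds of \cite{DW,DE}. Such copies split into intervals, which we call blocks, and each block has only six ways to communicate with the others. A queue that is used to leave a block cannot be used inside it, at any depth of the recursion. The stages of our proof treat the blocks that use zero, one and two queues inside. No computer search is involved, but the graph is very large and we do not estimate its size.

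Section 2 introduces blocks. Section 3 defines the gadget and determines where it can go when its terminals share a block. Section 4 builds the graph and completes the proof. Section 5 deals with series-parallel graphs.

\section{Preliminaries}

Fix a linear order $<$ on the nodes of a graph, which may be infinite. An edge {\em covers} the nodes strictly between its ends. If $p<q<r<s$, then the edges $(p,r),(q,s)$ {\em cross}, and the edges $(p,s),(q,r)$ are {\em nested}. From now on, a {\em layout} has two stacks $S_1,S_2$ and two queues $Q_1,Q_2$, some of which may be empty. All our notions are preserved when the order is reversed.

Part (2) below uses the standard argument that large binary trees have large pathwidth; see \cite{P20} for a general statement of this kind.

\begin{proposition}\label{basic}
(1) Let $u<u'<v'<v$ in a layout. Let $w$ be adjacent to $u,v$ and let $w'\ne w$ be adjacent to $u',v'$, where $w,w'$ are both right of $v$ or both left of $u$. If these four edges are all stack edges or all queue edges, then $(w',u')$ and $(w',v')$ are on the same page.\\
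(2) If all edges of an infinite complete binary tree are in $S_1\cup S_2$, then three of them are pairwise nested.
\end{proposition}
\begin{proof}
(1) Assume that $w,w'$ are right of $v$. If $w<w'$, then $(u,w)$ crosses both edges at $w'$, and $(v,w)$ is nested with both. If $w'<w$, the same holds with $u$ and $v$ exchanged. So there is a page of the relevant kind that both edges at $w'$ must avoid.

(2) Say that an edge {\em spans} $p$ if one of its ends is at most $p$ and the other is greater than $p$. We claim that for every $k$, the subtree below any node has $k$ disjoint edges that span a common point. This is clear for $k=1$. Apply the claim for $k$ to three grandchildren of the node, obtaining points $p_1\le p_2\le p_3$. The first subtree has a node that is at most $p_2$, and the third has a node greater than $p_2$. The path between these nodes avoids the second subtree and supplies one more edge spanning $p_2$. This proves the claim. For $k=5$, three of the edges are in the same stack. They do not cross, so they are pairwise nested.
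\end{proof}

Let $u,v$ be two nodes, called {\em terminals}, and let $V$ be a set of other nodes whose neighbors all lie in $V\cup\{u,v\}$. Suppose that $V$ is partitioned into {\em blocks}, each with a sign $+$ or $-$. An edge is {\em inside} a block $X$ if both its ends are in $X$, and it {\em leaves} $X$ if exactly one end is. The {\em target} of a leaving edge is the block or terminal at its other end. A block has six {\em ports}: one for each stack, and a left and a right port for each queue. A leaving edge uses the port given by its page and, for a queue edge, by the side on which its other end lies. We speak of a {\em block partition} if the following hold.
\begin{itemize}
\item[(B1)] Every block is an interval of $V\cup\{u,v\}$.
\item[(B2)] An edge between two different blocks is a stack edge if their signs differ, and a queue edge if their signs agree.
\item[(B3)] All edges that leave a block through the same port have the same target.
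\item[(B4)] If an edge of a queue leaves a block, then no edge of that queue is inside the block.
\end{itemize}

Consider three copies of a graph that share two terminals and are otherwise disjoint, and write $z_1,z_2,z_3$ for the copies of a node $z$. The triple is {\em uniform} in a layout if corresponding edges are on the same page and, for all nodes $z,w$, the order of $z_i$ and $w_j$ depends only on whether $i<j$, $i=j$ or $i>j$.

\begin{proposition}\label{uniform}
In a uniform triple, the nonterminal nodes of the second copy have a block partition in which, for every nonterminal $z$, the block of $z_2$ lies strictly between $z_1$ and $z_3$.
\end{proposition}
\begin{proof}
For a nonterminal $z$, the sequence $z_1,z_2,z_3$ is monotone. Give $z$ the sign $+$ if it increases and $-$ otherwise. Write $z\ll w$ if all copies of $z$ precede all copies of $w$. If $z_1<w_2$ and $z_2<w_1$, then $z_i<w_j$ for all $i\ne j$. Also $z_2<w_2$, since $z_2$ lies between $z_1$ and $z_3$. Hence $z\ll w$. If both inequalities are reversed, then $w\ll z$. In the two remaining cases, $z_i,w_i$ both precede $z_j,w_j$ for all $i<j$, or both follow them for all $i<j$. We then call $z$ and $w$ {\em interleaved}. They have the same sign, and $w_2$ lies between $z_1$ and $z_3$.

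If $z$ and $z'$ are both interleaved with $w$, then $w_2$ lies between $z_1,z_3$ and between $z'_1,z'_3$, so $z$ and $z'$ are interleaved. Thus we have an equivalence relation, and we take its classes as blocks. Since $\ll$ is transitive, for any two classes all copies of one precede all copies of the other. Each terminal lies on one side of all copies of a class. This gives (B1).

The first two copies of an edge between different classes cross if the signs agree, and are nested otherwise. This gives (B2).

Let $(z,w)$ and $(z',w')$ leave the class of $z,z'$ with different targets. By taking the first copy of one edge and the second copy of the other, we can put the two ends in this class in either order. The order of the other two ends stays the same. One of the two choices gives a crossing. If the targets are on the same side, the other choice gives a nested pair. This proves (B3).

Finally, if $(z,w)$ leaves a class, then its first or its third copy covers the whole second copy of the class. This proves (B4).
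\end{proof}

\section{The Gadgets}

The gadget $P$ has seven nodes. Four of them are pairwise adjacent: the {\em terminals} $a,b$ and the {\em apexes} $x,y$. Node $c_a$ is adjacent to $a,x,y$, node $c_b$ is adjacent to $b,x,y$, and node $h$ is adjacent to $c_a,x,y$. Each of these three nodes is inserted in a triangular face, so $P$ is a planar 3-tree. The edge $(a,b)$ is its {\em base}. To {\em attach} a gadget to an edge is to identify its base with that edge; we fix an orientation of each edge of $P$ for this purpose.

Let $\Gamma_0$ be a single edge. Obtain $\Gamma_{k+1}$ from $\Gamma_k$ by attaching a new copy of $P$ to every edge that does not have one yet, and let $\Gamma$ be the union of these graphs. For an edge $f$, let $P(f)$ be the copy attached to $f$. Let $V(f)$ consist of the nonterminal nodes of $P(f)$ and all nodes added recursively to its non-base edges. An edge is {\em below} $f$ if it has an end in $V(f)$. The terminals and apexes {\em of $f$} are those of $P(f)$. When $f=(u,v)$ is understood, we write $x,y,c_u,c_v,h$ for the other nodes of $P(f)$.

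A {\em block system} for a layout of $\Gamma$ or $\Gamma_k$ consists of a block partition of $V(f)$ for every edge $f$, subject to two more conditions.
\begin{itemize}
\item[(B5)] If $g$ is below $f$, then every block of $g$ is contained in a block of $f$.
\item[(B6)] If $g$ is a non-base edge of $P(f)$, then no node of $P(f)$ lies between two nodes of the same block of $g$.
\end{itemize}
Throughout this section we assume that $\Gamma$ has a layout with a block system.

Let $W(f)$ be the block of $f$ that contains the apex $x$. The {\em rank} of a block is the number of queues that have an edge inside it. Two blocks of the same edge are {\em twins} if edges of both stacks join them, and {\em doubly linked} if edges of both queues join them. By (B3), twins have no stack targets except each other. By (B4), doubly linked blocks have rank 0.

We often compare the blocks of an edge $e$ with those of an edge $f$ below $e$. We then call the blocks of $e$ {\em zones}, and keep the word ``block'' for $f$. Since $e$ is arbitrary, whatever we prove about zones holds for all blocks, and conversely.

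\begin{proposition}\label{ports}
(1) No third block is adjacent to both of two twins. Among three pairwise adjacent blocks of the same sign, no two are doubly linked. Four pairwise adjacent blocks cannot all have the same sign.\\
(2) Let $T$ be a block contained in a zone $Y$, and let $X\neq Y$ be a zone. Then $T$ has at most two targets in $X$. If it has two, then the edges to them use both stacks or both queues, so $X$ and $Y$ are twins or doubly linked.
\end{proposition}
\begin{proof}
(1) Twins have opposite signs, so a common neighbor would be a further stack target of one of them. Among three pairwise adjacent blocks of the same sign, the leftmost needs its two right ports for two different targets, and the rightmost likewise needs its two left ports. Among four, the leftmost would need three right ports.

(2) The edges between $Y$ and $X$ are all stack edges or all queue edges, and $X$ lies on one side of $T$. So only two ports of $T$ are available.
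\end{proof}

\begin{lemma}\label{types}
If an edge $f$ is inside a zone $X$, then its two apexes lie in the same zone $Z$. If $Z\ne X$, then $X$ and $Z$ are twins or doubly linked.
\end{lemma}
\begin{proof}
If one apex were in $X$ and the other were not, the block of the latter would have three targets in $X$. So assume that both are outside $X$. By Proposition \ref{ports}(2), the zone of each apex is a twin of $X$ or doubly linked with $X$. If these two zones were different, they would form a triangle with $X$, contrary to Proposition \ref{ports}(1).
\end{proof}

We call $f$ a {\em home edge} of $X$ if $Z=X$. Otherwise $f$ has {\em stack type} or {\em queue type} in $X$, according to whether the two edges from $x$ to the terminals use both stacks or both queues. The goal of this section is to show that only the stack type occurs in blocks of rank at most one.

A block $W$ of $f$ {\em absorbs} a terminal $u$ if every node of $V(f)$ that is adjacent both to $u$ and to a node of $W$ belongs to $W$.

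\begin{lemma}\label{absorb}
(1) If a block of rank 0 contains a neighbor of a terminal $u$ and absorbs $u$, then it contains three pairwise nested edges.\\
(2) Suppose that $W=W(f)$ absorbs both terminals and has only stack edges to them. Then there is an edge $g$ from a terminal to $W$ such that $W(g)$ is contained in $W$ and has smaller rank than $W$.
\end{lemma}
\begin{proof}
(1) Together with a neighbor $r$ of $u$, the block contains both apexes of $(u,r)$. They are adjacent to $r$ and are again neighbors of $u$. So the block contains an infinite complete binary tree, and Proposition \ref{basic}(2) applies.

(2) Let $f=(u,v)$. By (B3), all edges from $W$ to $u$ are in one stack, and all edges from $W$ to $v$ are in the other. The nodes $x,y,c_u,c_v$ lie in $W$. One of the five edges among them covers both a neighbor of $u$ and a neighbor of $v$ (possibly the same) from among these four nodes. Indeed, if none of the five covers $x$ or $y$, then $c_u$ and $c_v$ both lie between $x$ and $y$, and $(x,y)$ is such an edge. Call this edge $(r,s)$. Since the terminals lie outside the interval $W$, it crosses an edge of each stack, so it is in a queue $Q$.

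Some terminal is adjacent to both $r$ and $s$. Assume that it is $u$, and that the edges from $W$ to $u$ are in $S_1$. Let $z$ be the covered neighbor of $v$, let $g=(v,z)$, and let $p$ be the apex that defines $W(g)$. Since $W$ absorbs $v$, we have $p\in W$. Hence $W(g)\subseteq W$ and $(p,v)\in S_2$.

If $(p,z)$ is in a queue, then this queue has an edge inside $W$ but, by (B4), none inside $W(g)$. Otherwise $(p,z)\in S_1$, by (B3) for $W(g)$. Then $(p,z)$ covers neither $r$ nor $s$, because of the edges $(u,r)$ and $(u,s)$. So $p$ lies between $r$ and $s$, and by (B6) so does all of $W(g)$. Then $Q$ has no edge inside $W(g)$. In both cases the rank drops.
\end{proof}

We begin with rank 0. The next lemma shows that a home edge needs all four queue ports of its zone.

\begin{lemma}\label{home}
Let $f$ be a home edge of a zone $X$ of rank 0, and let $W=W(f)$.\\
(1) $W$ contains the edge $(x,y)$ and has no twin.\\
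(2) $W$ is doubly linked on exactly one side, and $X$ is doubly linked on both sides.\\
(3) For each side and each queue, some edge of that queue joins $W$ or a terminal of $f$ to a node of $V(f)$ that lies outside $X$ on that side.
\end{lemma}
\begin{proof}
All edges inside $X$ are stack edges. So the two stack ports of $W$ go to the terminals, and $W$ has no twin. Since $y\in X$, the edge $(x,y)$ is a stack edge and cannot leave $W$. This proves (1).

The rank of $W$ is 0, so by Lemma \ref{absorb}(2) it does not absorb both terminals. Hence some other block $T$ is adjacent to $W$ and to a terminal. The edges from $T$ to $W$ are queue edges, so $T$ lies outside $X$, say on the right. By Proposition \ref{ports}(2), one queue joins $T$ to $W$ and the other joins $T$ to the terminal. This gives (3) for the right side, and shows that $X$ is doubly linked on the right. Also, exactly one right port of $W$ goes to $T$, so $W$ is not doubly linked on the right.

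We have seen in particular that every block of rank 0 with a home edge is doubly linked to some block. The same holds for a block with an edge of queue type. The edge $(x,y)$ does not have stack type in $W$, so $W$ is doubly linked to some block $T'$, which must be on the left. Since $X$ has rank 0, $T'$ lies outside $X$. This gives the remaining assertions.
\end{proof}

\begin{lemma}\label{noqueue}
No edge inside a block has queue type.
\end{lemma}
\begin{proof}
Suppose that $f=(u,v)$ has queue type in a zone $X$. Let $Z$ be the zone of its apexes, and assume that $Z$ is right of $X$. Both zones have rank 0. Both left ports of $W=W(f)$ go to the terminals.

Call a block other than $W$ an {\em outlet} for a terminal if it contains a node adjacent to that terminal and to $W$.

\begin{claim}\label{outlet}
An outlet lies in a zone different from $X$ and $Z$, and its two stack ports go to $W$ and to its terminal.
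\end{claim}
\begin{proof}
Let $t$ be a node of an outlet $T$ that is adjacent to the terminal and to $r\in W$. We have $t\notin X$, since otherwise $(r,t)$ would use a left port of $W$.

Suppose that $t\in Z$. Then $g=(r,t)$ is a stack edge, so $W$ and $T$ have opposite signs. Let $p$ be an apex of $g$. If $p\notin Z$, then (B2) for the zones says that $(p,r)$ and $(p,t)$ are both stack edges or both queue edges, while (B2) for the blocks says that there is one of each. So $g$ is a home edge of $Z$, and both edges are stack edges. By (B2) for the blocks, $p$ is in $W$ or in $T$. Hence $W(g)\subseteq W\cup T$. By Lemma \ref{home}(3), each queue has an edge from $W\cup T$ to a node of $V(f)$ left of $Z$. However, both left ports of $W$ and at least one left port of $T$ go to terminals. Only one port remains for the two queues, a contradiction.

So $t$ lies in a third zone, adjacent to both $X$ and $Z$. By Proposition \ref{ports}(1), its sign is opposite to theirs. Thus the edges from $t$ to $r$ and to the terminal are stack edges.
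\end{proof}

No block is an outlet for both terminals, as it would have three stack targets. In particular $y\in W$.

\begin{claim}\label{both}
Each terminal has an outlet.
\end{claim}
\begin{proof}
The block $W$ is not doubly linked on the left. By Lemma \ref{home}(2) it has no home edge, and its edges of queue type have their apexes on the right. Its edges of stack type, if any, have their apexes in its twin. By Proposition \ref{basic}(1), two edges of the same type in $W$ are not nested. So $W$ does not contain three pairwise nested edges, and by Lemma \ref{absorb}(1) it absorbs neither terminal.
\end{proof}

The two stack ports of $W$ therefore go to two different outlets $T_u$ and $T_v$. Hence $W$ has no twin, and $(x,y)$ has queue type in $W$. Claims \ref{outlet} and \ref{both} hold for every edge of queue type, so we may apply them to $(x,y)$, with the blocks of $f$ as zones. The zone of an outlet of $(x,y)$ is then a block of $f$ that has stack edges to $W$ and to another block of $f$. It must be $T_u$ or $T_v$. But the second stack port of each of these goes to a terminal of $f$, a contradiction.
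\end{proof}

\begin{lemma}\label{rank0}
Every edge inside a block of rank 0 has stack type.
\end{lemma}
\begin{proof}
By Lemma \ref{noqueue}, we only have to exclude a home edge $f$. By Lemma \ref{home}, the edge $(x,y)$ is inside $W(f)$. It does not have stack type there, since $W(f)$ has no twin. It is not a home edge of $W(f)$, since $W(f)$ is doubly linked on one side only. So it has queue type, which is impossible.
\end{proof}

\begin{lemma}\label{twin}
Let $\rho\in\{0,1\}$, and suppose that all edges inside blocks of rank at most $\rho$ have stack type. If such a block contains an edge, then it has a twin of rank greater than $\rho$, and no two edges inside it are nested.
\end{lemma}
\begin{proof}
Let $f$ be inside a zone $X$ of rank at most $\rho$. The apexes of all edges inside $X$ lie in the twin $Z$ of $X$, so the last assertion follows from Proposition \ref{basic}(1). The edge $(x,y)$ of $P(f)$ is inside $Z$. If $Z$ had rank at most $\rho$, an apex of $(x,y)$ would lie outside $Z$ and have a stack edge to $x$. But both stack ports of $W(f)\subseteq Z$ go to the terminals of $f$.
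\end{proof}

Lemmas \ref{absorb}(1), \ref{rank0} and \ref{twin} give the following fact.
\begin{equation}\label{noabsorb}
\text{A block of rank 0 that contains a neighbor of a terminal does not absorb that terminal.}
\end{equation}

\begin{lemma}\label{rank1}
Every edge inside a block of rank 1 has stack type.
\end{lemma}
\begin{proof}
Let $X$ be a zone of rank 1, and let $Q_2$ be the queue used inside it. We must show that $X$ has no home edge. No edge of $Q_2$ leaves $X$, so $X$ is not doubly linked to any zone. Edges inside $X$ use only $S_1,S_2,Q_2$. Hence a block contained in $X$ has at most four targets in $X$. If it has at least three, then an edge of $Q_2$ leaves it, and its rank is 0.

\begin{claim}\label{empty}
Let $f=(u,v)$ be a home edge of $X$, and let $W$ be a block of $f$ that contains an apex and has rank 0. Then $W$ contains no edge.
\end{claim}
\begin{proof}
Otherwise $W$ has a twin $B$ of positive rank, by Lemma \ref{twin}. The edges from $W$ to the terminals are then in $Q_2$, and they take both ports of $Q_2$. By (\ref{noabsorb}), some node $t\in V(f)\setminus W$ is adjacent to $u$ and to $W$.

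If $t\notin X$, then by Proposition \ref{ports}(2) its block has stack edges both to $W$ and to $u$. This is impossible, as $W$ and $B$ are twins. If $t\in X$, then its edge to $W$ is a stack edge, so $t\in B$ and $B\subseteq X$. The edge $(t,u)$ must then be in $Q_2$. Hence $B$ has rank 0, a contradiction.
\end{proof}

\begin{claim}\label{keeps}
For every home edge $f$ of $X$, the block $W(f)$ has rank 1.
\end{claim}
\begin{proof}
Suppose that $W=W(f)$ has rank 0. Write $f=(u,v)$ so that $h$ is adjacent to $c_u$. By Claim \ref{empty}, $y$ lies in another block $W'\subseteq X$. This block has three targets in $X$, so it too has rank 0 and contains no edge. Thus $c_u$ lies in a third block $C$, which has the targets $u,W,W'$. By Proposition \ref{ports}(2), $C\subseteq X$, and so $C$ has rank 0.

If $C$ contained an edge, it would have a twin of positive rank. Then $u,W,W'$ would all have to be reached through the two ports of $Q_2$. So $C$ contains no edge, and $h$ lies in a fourth block $D$. This block has the targets $W,W',C$, so it is also contained in $X$. Now $W$ has the five targets $u,v,W',C,D$ in $X$, a contradiction.
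\end{proof}

Suppose that $f$ is a home edge of $X$, and let $W=W(f)$. By Claim \ref{keeps} and (B4), no edge of $Q_2$ leaves $W$. So the edges from $W$ to the terminals are stack edges, and they take both stack ports. Another block adjacent to $W$ is joined to it by $Q_1$, and hence lies outside $X$. If this block were also adjacent to a terminal, then $X$ would be doubly linked, by Proposition \ref{ports}(2). Therefore $W$ absorbs both terminals. The edge $g$ given by Lemma \ref{absorb}(2) is a home edge of $X$, and $W(g)$ has rank 0. This contradicts Claim \ref{keeps}.
\end{proof}

\section{The Graph}

We define finite graphs $G_k$ and $H_k$, each with a base edge. Let $G_0$ be a single edge. The graph $H_k$ consists of $M_k$ copies of $G_k$ that share their base, where the number $M_k$ is chosen below. The graph $G_{k+1}$ is $P$ with a copy of $H_k$ attached to each non-base edge. If every $M_k$ were 1, we would have $H_k=\Gamma_k$. Gluing two graphs along an edge preserves planarity and treewidth at most three, so every $H_k$ has both properties. By induction, $G_k$ stays connected when either terminal is deleted.

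Let $n_k$ be the number of nodes of $G_k$. Choose $M_k$ so large that the following holds. For every layout of $H_k$ and every labeling of its nonterminal nodes with $8\cdot7^{n_k}$ labels, some three copies of $G_k$ form a uniform triple in which corresponding nodes have equal labels. Such a number exists. By the pigeonhole principle, many copies agree in their labels, pages and internal order. Ramsey's theorem, applied to the relative order of each pair of these copies, then gives the triple. Our graph will be $H_k$ for a sufficiently large $k$.

\begin{lemma}\label{extract}
If every $H_k$ has a layout, then $\Gamma$ has a layout with a block system.
\end{lemma}
\begin{proof}
We first find a copy of $\Gamma_k$ with a block system in any layout of $H_k$, working from the base downward. Choose a uniform triple at the base, keep its second copy, and give it the block partition of Proposition \ref{uniform}.

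Suppose that we have kept a copy of $G_{j+1}$ at an edge $e$ and partitioned it into blocks. Let $f$ be a non-base edge of its gadget $P(e)$. Label each nonterminal node of the copy of $H_j$ at $f$ with two pieces of information: the block of $e$ that contains it, and the number of nodes of $P(e)$ to its left. Some end $r$ of $f$ is not a terminal of $e$. Every labeled node is joined to $r$ by a path with fewer than $n_j$ edges that avoids the terminals of $e$. Since a block has at most six targets, at most $7^{n_j}$ blocks of $e$ occur in the labels. So there are at most $8\cdot7^{n_j}$ labels, and we can choose a uniform triple at $f$ that respects them. Keep its second copy, with the partition of Proposition \ref{uniform}. Each new block lies between two nodes $z_1,z_3$ with equal labels, which gives (B5) and (B6).

The kept nodes form a copy of $\Gamma_k$, and (B1)--(B6) survive the deletion of the other nodes. Each $\Gamma_k$ has only finitely many layouts with block systems, and those of $\Gamma_{k+1}$ restrict to those of $\Gamma_k$. By K\H{o}nig's lemma there is an infinite compatible sequence. Its union is as required, because any violation of the conditions involves only finitely many nodes.
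\end{proof}

Assume from now on that $\Gamma$ has a layout with a block system. Call a block {\em low} if its rank is at most 1, and {\em full} otherwise. Only stack edges leave a full block, so a block with at least three targets is low. A block contained in a low zone is low. Call a low block {\em paired} if it contains an edge. By Lemmas \ref{rank0}, \ref{twin} and \ref{rank1}, a paired block has a full twin, and this twin has no other target. Consequently:
\begin{equation}\label{low}
\text{A block that is adjacent to a paired block and has a second target is low.}
\end{equation}

\begin{lemma}\label{sign}
Adjacent low blocks have the same sign.
\end{lemma}
\begin{proof}
Suppose that $f=(u,v)$ joins low zones $U\ni u$ and $V\ni v$ of opposite signs. A low zone with a stack edge to another low zone is not paired, so $U$ and $V$ contain no edge. Each apex of $f$ therefore lies in a third zone. This zone has a queue edge to one of $U,V$, so it is low. It has a stack edge to the other, so it contains no edge. Thus $x$ and $y$ lie in different zones $Z$ and $Z'$.

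The zones $Z,Z'$ have opposite signs, since otherwise $U$ or $V$ would have three stack targets. Assume that $Z$ has the sign of $U$. The zone of $c_u$ is different from $U,Z,Z'$. It does not have the sign of $U$, since then $Z'$ would have three stack targets. Hence $(x,v)$, $(x,y)$ and $(x,c_u)$ are all stack edges. They leave the block of $x$ and have three different targets, a contradiction.
\end{proof}

\begin{lemma}\label{cross}
Let $f=(u,v)$ be an edge with $u$ in a low zone $U$ and $v\notin U$. (The node $v$ may be a terminal of the edge that defines the zones.) Then at most one apex of $f$ lies in $U$. If one does, its block contains no edge.
\end{lemma}
\begin{proof}
Let $A,B$ be distinct and adjacent, where each is either the terminal $u$ or a block of $f$ contained in $U$. An edge between $A$ and $B$ has stack type in $U$. So one of its apexes lies in a block $T(A,B)$ of $f$, outside $U$, whose two stack ports go to $A$ and $B$.

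Suppose that $x\in U$, and let $W$ be its block. Then $T(u,W)$ is a stack target of $W$ and is not its twin. So the low block $W$ has no twin and contains no edge. The same applies to $y$.

If both apexes are in $U$, they therefore lie in different blocks $W,W'$, and $c_u$ lies in a third block $C$. By Proposition \ref{ports}(2), $C\subseteq U$. Then $T(u,W)$, $T(W',W)$ and $T(C,W)$ are three different stack targets of $W$, which is impossible.
\end{proof}

\begin{lemma}\label{paired}
A paired block is not adjacent to any other low block.
\end{lemma}
\begin{proof}
Suppose that $f=(u,v)$ joins a paired zone $U\ni u$ to another low zone $V\ni v$. By (\ref{low}) and Lemma \ref{sign}, the zones $U,V$ and all zones adjacent to both are low and have the same sign.

\begin{claim}\label{third}
The two apexes of $f$ lie in one zone $Z$, different from $U$ and $V$.
\end{claim}
\begin{proof}
Suppose that an apex lies in $U\cup V$. The argument is symmetric in $U,V$ and in $x,y$, so assume that $x\in U$. By Lemma \ref{cross}, $y\notin U$. The block of $y$ has two targets in $U$, so the zone of $y$ is doubly linked with $U$. By Proposition \ref{ports}(1), this zone is $V$, and no third zone is adjacent to both $U$ and $V$. Hence $U$ and $V$ have rank 0, and $c_u\in U\cup V$. Then $(c_u,x)$ is a stack edge inside $U$, or $(c_u,y)$ is a stack edge inside $V$. By Lemma \ref{cross} it joins two different blocks. Both are low, which contradicts Lemma \ref{sign}.

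So both apexes lie outside $U\cup V$. They lie in the same zone, because four pairwise adjacent zones cannot have the same sign.
\end{proof}

We may assume that $Z$ is not between $U$ and $V$. Indeed, if it is, replace $f$ by $(u,x)$ and $V$ by $Z$. The new third zone is not between $U$ and $Z$, since $U$ already has two queue targets on that side.

Assume then that $Z$ is the rightmost of the three zones. Let $R$ be the leftmost, and let $r$ be the terminal of $f$ in $R$. Both queues leave $Z$, so it has rank 0. It is paired, as it contains $(x,y)$. Both left ports of $W=W(f)$ go to the terminals. By (\ref{noabsorb}), some node $t\in V(f)\setminus W$ is adjacent to $r$ and to $W$. Let $Y$ be its zone.

If $Y=Z$, then a stack edge joins two low blocks, contrary to Lemma \ref{sign}. Otherwise $Y$ equals $R$ or is adjacent to both $R$ and $Z$. In either case it is low and has the same sign as the three zones. So the edge from $W$ to $t$ is a queue edge, and it must leave $W$ on the right. Then $Y$ is right of $Z$, and $R$ has three queue targets on its right, a contradiction.
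\end{proof}

\begin{lemma}\label{full}
For every edge $e$, the block $W(e)$ is full.
\end{lemma}
\begin{proof}
We first show that a block $U$ of $e$ that contains a neighbor $z$ of a terminal $r$ is not paired. If it were, then by Lemma \ref{cross} some apex of $(z,r)$ would lie in another block of $e$. That block has the targets $U$ and $r$, so it is low by (\ref{low}). This contradicts Lemma \ref{paired}.

Let $e=(a,b)$, with the nodes of $P(e)$ named as in $P$, and suppose that $W(e)$ is low. Then it contains no edge, so $y$ lies in a second block. This block has three targets, so it is low and contains no edge. For the same reasons, $c_a$ lies in a third low block that contains no edge, and $h$ lies in a fourth low block. These four blocks are pairwise adjacent. By Lemma \ref{sign} they have the same sign, contrary to Proposition \ref{ports}(1).
\end{proof}

Take any edge $e$. Since $W(e)$ is full, only stack edges leave it, and both its stack ports go to the terminals. So it absorbs both terminals. By Lemma \ref{absorb}(2) there is an edge $g$ for which $W(g)$ is low, and this contradicts Lemma \ref{full}. Hence $\Gamma$ has no layout with a block system, and by Lemma \ref{extract} some $H_k$ has no layout. Every planar graph of treewidth at most three is a subgraph of a planar 3-tree \cite{KV}. We have proved:

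\begin{theorem}\label{main}
There is a planar 3-tree that has no 2-stack 2-queue layout.
\end{theorem}

The treewidth cannot be lowered, since 2-trees have 2-stack layouts.

\begin{corollary}
The largest rique number of a planar 3-tree is three.
\end{corollary}
\begin{proof}
In a rique, the edges removed at the head form a stack, and the edges removed at the tail form a queue \cite{B22}. So the graph of Theorem \ref{main} needs at least three riques. Conversely, every stack is a rique, and every planar 3-tree has a 3-stack layout \cite{H}.
\end{proof}

\section{Series-Parallel Graphs}

Replace $P$ by the gadget that consists of the base $(a,b)$ and two nonadjacent apexes $x,y$, each adjacent to $a$ and $b$. The graphs $H_k$ are now 2-trees. Suppose that they all have 1-stack 2-queue layouts. The proof of Lemma \ref{extract} gives a layout of the new graph $\Gamma$, with $S_2$ empty, and a block system. Proposition \ref{ports} and Lemma \ref{absorb}(1) hold with the same proofs. A block now has at most one stack target. Hence there are no twins, and any three pairwise adjacent blocks have the same sign.

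\begin{lemma}\label{sp}
A block with at least two targets contains no edge.
\end{lemma}
\begin{proof}
A queue edge leaves such a block, so its rank is at most 1. Suppose that $f=(u,v)$ is inside a zone $X$ of rank at most 1.

{\em Case 1: $X$ has rank 0.} An apex of $f$ cannot lie in $X$, since its block would have two stack targets. So it lies outside $X$, and by Proposition \ref{ports}(2) its edges to $u,v$ use both queues. This holds for every edge inside any block of rank 0. Let $Z$ be the zone of $x$, say right of $X$, and let $W=W(f)$. Then $Z$ has rank 0, and both left ports of $W$ go to the terminals.

Let $t\in V(f)$ be adjacent to $u$ and to $r\in W$. Then $t\notin X$, because of the left ports of $W$. No third zone is adjacent to both of the doubly linked zones $X,Z$. So $t\in Z$, and $(r,t)$ is a stack edge. An apex of $(r,t)$ lies outside $Z$ and has queue edges to $r$ and $t$, so the blocks of $r$ and $t$ have the same sign. By (B2) they coincide. Thus $W$ absorbs $u$, and it contains three pairwise nested edges. Two of these have apexes on the same side of $W$, which contradicts Proposition \ref{basic}(1).

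{\em Case 2: $X$ has rank 1.} Now $X$ is not doubly linked to any zone. By Proposition \ref{ports}(2), the apexes of every edge inside $X$ lie in $X$, so $V(f)\subseteq X$. A block of $f$ with at least two targets is left by the one queue that is used inside $X$. So it has rank 0 and, by Case 1, contains no edge. Let $t$ be an apex of $(u,x)$ and let $p$ be an apex of $(x,t)$. It follows that $x,t,p$ lie in three different blocks. These are pairwise adjacent and have the same sign. The leftmost needs two queues inside $X$, a contradiction.
\end{proof}

Take the blocks of any edge $(a,b)$ as zones. Choose an apex $x'$ of $(a,b)$, an apex $t'$ of $(a,x')$, and an apex of $(x',t')$. By Lemma \ref{sp} they lie in three different, pairwise adjacent zones. Call them $U,M,V$ from left to right. For any three such zones, no two are doubly linked, and every apex of an edge between the outer two lies in the middle one. Indeed, it is not in $U$ or $V$ by Lemma \ref{sp}, and a further common neighbor of $U$ and $V$ would need a third right port of $U$ or a third left port of $V$.

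Let $f=(u,v)$ be an edge with $u\in U$ and $v\in V$. Its apex $x$ lies in $M$. By Proposition \ref{ports}(2), $W(f)$ has no targets in $U$ and $V$ other than $u$ and $v$. Let $t$ be an apex of $(u,x)$. Its zone $L$ is not $U$ or $M$ by Lemma \ref{sp}, and it is not $V$ because $t$ is adjacent to $W(f)$. The right ports of $U$ go to $M$ and $V$, so $L$ is left of $U$. Now $L,U,M$ are pairwise adjacent and appear in this order, so an apex of $(t,x)$ lies in $U$. Its block is a second target of $W(f)$ in $U$, a contradiction. Therefore:

\begin{theorem}
There is a 2-tree that has no 1-stack 2-queue layout.
\end{theorem}

Together with the upper bounds of \cite{RM}, this shows that all 2-trees have $s$-stack $q$-queue layouts if and only if $s\ge2$ or $q\ge3$.

\begin{thebibliography}{99}
\bibitem{AB} J. M. Alam, M. A. Bekos, M. Gronemann, M. Kaufmann, S. Pupyrev. Queue layouts of planar 3-trees. {\em Algorithmica} 82:2564--2585, 2020.
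\bibitem{AK} P. Angelini, M. A. Bekos, P. Kindermann, T. Mchedlidze. On mixed linear layouts of series-parallel graphs. {\em Proc. Graph Drawing}, 151--159, 2020. arXiv:2008.10475.
\bibitem{B22} M. A. Bekos, S. Felsner, P. Kindermann, S. Kobourov, J. Kratochv\'il, I. Rutter. The rique-number of graphs. {\em Proc. Graph Drawing}, 2022. arXiv:2209.00424.
\bibitem{B20} M. A. Bekos, M. Kaufmann, F. Klute, S. Pupyrev, C. Raftopoulou, T. Ueckerdt. Four pages are indeed necessary for planar graphs. {\em J. Computational Geometry} 11, 2020.
\bibitem{DE} V. Dujmovi\'c, D. Eppstein, R. Hickingbotham, P. Morin, D. R. Wood. Stack-number is not bounded by queue-number. {\em Combinatorica} 42:151--164, 2022.
\bibitem{DJ} V. Dujmovi\'c, G. Joret, P. Micek, P. Morin, T. Ueckerdt, D. R. Wood. Planar graphs have bounded queue-number. {\em J. ACM} 67(4), 2020.
\bibitem{DW} V. Dujmovi\'c, D. R. Wood. Graph treewidth and geometric thickness parameters. {\em Discrete Comput. Geom.} 37, 2007.
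\bibitem{FK} H. F\"orster, M. Kaufmann, L. Merker, S. Pupyrev, C. Raftopoulou. Linear layouts of bipartite planar graphs. arXiv:2305.16087, 2023.
\bibitem{H} L. S. Heath. Embedding planar graphs in seven pages. {\em Proc. 25th FOCS}, 1984.
\bibitem{HR} L. S. Heath, A. L. Rosenberg. Laying out graphs using queues. {\em SIAM J. Comput.} 21, 1992.
\bibitem{KV} J. Kratochv\'il, M. Vaner. A note on planar partial 3-trees. arXiv:1210.8113, 2012.
\bibitem{P17} S. Pupyrev. Mixed linear layouts of planar graphs. {\em Proc. Graph Drawing}, 2017. arXiv:1709.00285.
\bibitem{P20} S. Pupyrev. Book embeddings of graph products. arXiv:2007.15102, 2020.
\bibitem{P26} S. Pupyrev. Tripod reordering: a 33-queue layout of planar graphs. arXiv:2611.14817, 2026.
\bibitem{RM} S. Rengarajan, C. E. Veni Madhavan. Stack and queue number of 2-trees. {\em Proc. COCOON}, 1995.
\bibitem{Y89} M. Yannakakis. Embedding planar graphs in four pages. {\em J. Comput. System Sci.} 38, 1989.
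\bibitem{Y20} M. Yannakakis. Planar graphs that need four pages. {\em J. Combin. Theory Ser. B} 145, 2020. arXiv:2005.14111.
\end{thebibliography}

\end{document}
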